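\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\left\{#1 : #2\right\}}

\begin{document}

\title{Endpoint-homogeneous fans from height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian and Gril Rogina determined which subsets of $[0,1]$ can describe the way the endpoints of an endpoint-homogeneous smooth fan accumulate on a blade. We give a short proof of their theorem. All the restrictions follow from one application of the Baire Category Theorem, and the main family of examples is given by a one-line recursion that makes the fans exactly self-similar. The same recursion yields their $\frac1n$-homogeneous smooth fans for $n\geq 5$. We also show that the accumulation set does not determine the fan, contrary to their conjecture.
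\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

A space is \emph{homogeneous} when its homeomorphism group acts on it transitively. No fan has this property, since homeomorphisms cannot move its top. One can still ask for transitivity on the endpoints, and a fan with this much symmetry is called \emph{endpoint-homogeneous}. The Cantor fan and the Lelek fan are examples.

Identify a blade of a fan with $[0,1]$, putting the top at $0$. The points of the blade at which endpoints accumulate then form a set $X\sub[0,1]$. If the same $X$ can be obtained on every blade, the fan is called \emph{$X$-endpoint generated}, or \emph{$X$-EPG}. This notion is due to Gril Rogina \cite{GR}. Every endpoint-homogeneous fan is $X$-EPG for some $X$.

The purpose of this paper is to give a simpler proof of the following results of Brian and Gril Rogina \cite{BG}.
\begin{enumerate}
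\item For $X\sub[0,1]$, the existence of an $X$-EPG smooth fan and the existence of an endpoint-homogeneous one are each equivalent to $X$ being of one of these types:
\begin{itemize}
\item[(a)] $X$ is $\emptyset$, $\{1\}$, or $[0,1]$;
\item[(b)] $X$ is closed, contains $0$, and omits $1$;
\item[(c)] $X$ is closed, contains $0$, and has $1$ as an isolated point.
\end{itemize}
\item Endpoint-homogeneous smooth fans fall into uncountably many homeomorphism classes.
\end{enumerate}
The proof occupies Sections 3--5. Beyond elementary topology, it uses only the Baire Category Theorem and the classical fact that the smooth fans are the fans that embed in the Cantor fan.

In \cite[Section 4]{BG}, the sets not on this list are excluded in three stages: a count of endpoints, followed by two category arguments on auxiliary Cantor sets. We keep the idea of using category, but apply it once, to the blades that reach a given height. The resulting Lemma~\ref{lem:baire} holds in every smooth fan and replaces all three stages.

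The larger saving is in the construction for type (b). The arrangement of blades in a tree is taken from \cite[Theorem 5.2]{BG}; a similar one was used earlier by Hern\'andez-Guti\'errez and Hoehn \cite[Section 3]{HGH} to build endpoint-rigid fans. In \cite{BG} the lengths of the blades are prescribed first. Piecewise linear maps between parts of the fan are then constructed, and a computation shows that they match the blades correctly. Here the maps come first, and the lengths are defined from them. The new ingredient is the nonlinear map $s\mapsto y_ns^n$, which sends a blade of length $1$ to one of length $y_n$ and, for large $n$, makes the shorter blades negligible. Self-similarity then holds by definition. The exchange of two clopen pieces, and the passage from type (b) to type (c) by a product with the Cantor set, follow \cite{BG}.

For $X=[0,1]$, the proof in \cite{BG} quotes the endpoint-homogeneity of the Lelek fan, which Acosta, Hoehn, and Pacheco Ju\'arez \cite{AHJ} derive from work of Aarts and Oversteegen \cite{AO}. We write the required homeomorphisms down instead. Our model is based on the summable ideal, whose connection with the endpoint set of the Lelek fan is known; see Dijkstra and van Mill \cite{DvM}.

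The last two sections are not needed for (1) or (2). Section 6 gives a short proof of another result of \cite{BG}:
\begin{enumerate}
\item[(3)] Each $n\geq5$ is the number of orbits of the homeomorphism group of some endpoint-homogeneous smooth fan.
\end{enumerate}
Section 7 compares our two constructions and obtains a counterexample to the uniqueness conjecture of \cite{BG}. Non-smooth fans are not considered.

%%%%%%%%%%%%
\section{Definitions and notation}
%%%%%%%%%%%%

Write $I=[0,1]$ and $\N=\{1,2,\dots\}$. Our Cantor set is $K=\{0,1\}^{\N}$, a group under coordinatewise addition modulo $2$, with identity $\zero$. For a finite binary word $w$, the clopen set of sequences beginning with $w$ is $[w]$. Juxtaposition denotes concatenation.

\begin{definition}
A \emph{continuum} is a nonempty compact connected metrizable space. A \emph{dendroid} is an arcwise connected continuum in which any two subcontinua have connected intersection. Distinct points $p,q$ of a dendroid are joined by a unique arc $[p,q]$, and we put $[p,p]=\{p\}$.

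A \emph{fan} is a dendroid in which exactly one point $t$, the \emph{top}, is the center of a simple triod. Its \emph{endpoints} are the points that are an end of every arc containing them, and its \emph{blades} are the arcs $[t,e]$ with $e$ an endpoint. The fan is \emph{smooth} if $p_k\to p$ implies $[t,p_k]\to[t,p]$ in the Hausdorff metric.
\end{definition}

When a fan is under discussion, $E$ is its set of endpoints and $E'$ is the set of accumulation points of $E$ in the fan.

\begin{definition}\label{def:epg}
A fan is \emph{$X$-EPG} if each blade $B$ admits a homeomorphism $\phi:I\to B$ with $\phi(0)=t$ and $\phi[X]=B\cap E'$.
\end{definition}

A blade contains just one endpoint, so $B\cap E'=B\cap\overline{E\setminus B}$, and this agrees with the definition in \cite{BG}. Since $E'$ is closed, and homeomorphisms of fans respect the top, the blades, $E$, and $E'$, we have the following.

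\begin{observation}\label{obs:basic}
If an $X$-EPG fan exists, then $X$ is closed, and the homeomorphism type of the fan determines $X$ up to an increasing homeomorphism of $I$. For an endpoint-homogeneous fan, it is enough to check Definition~\ref{def:epg} on one blade.
\end{observation}

%%%%%%%%%%%%
\section{Smooth fans from height functions}
%%%%%%%%%%%%

This section recalls a standard description of smooth fans (see \cite[Section 2.2]{HGH}). The \emph{Cantor fan} is $K\times I$ with $K\times\{0\}$ collapsed to a point $t$. We regard its other points as pairs $(x,s)\in K\times(0,1]$, and call $s$ the \emph{height} of $(x,s)$.

\begin{theorem}[{\cite[Theorem 9]{C}, \cite[Corollary 4]{E}}]\label{thm:embed}
The smooth fans are exactly the fans that embed in the Cantor fan.
\end{theorem}

\begin{definition}
A \emph{height function} is an upper semicontinuous function $\ell:K\to I$ that is positive at three or more points. Thus the sets
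$$D_r=\set{x\in K}{\ell(x)\geq r}$$
are closed. The \emph{fan of $\ell$} is the following subspace of the Cantor fan:
$$F_\ell=\{t\}\cup\set{(x,s)}{0<s\leq\ell(x)}.$$
\end{definition}

\begin{lemma}\label{lem:model}
Up to homeomorphism, the smooth fans are exactly the spaces $F_\ell$.
\end{lemma}

\begin{proof}
By semicontinuity, $F_\ell$ is closed in the Cantor fan. It is a union of at least three arcs meeting only at $t$, so it is a subfan with top $t$, and is smooth by Theorem~\ref{thm:embed}.

Conversely, embed a smooth fan $F$ in the Cantor fan. Its top must be $t$, so whenever $F$ contains $(x,s)$ it contains the unique arc from $t$ to $(x,s)$. Let $\ell(x)$ be the largest $s$ with $(x,s)\in F$, or $0$ if there is none. For $r\in(0,1]$ the set $D_r=\set{x}{(x,r)\in F}$ is closed. Since $F$ contains a triod, $\ell$ is a height function, and $F=F_\ell$.
\end{proof}

The endpoints of $F_\ell$ are the points $e_x=(x,\ell(x))$ with $\ell(x)>0$, and its blades are the sets $B_x=\{t\}\cup(\{x\}\times(0,\ell(x)])$. So $E'$ can be read off from $\ell$.

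\begin{observation}\label{obs:limits}
For $s>0$, we have $(x,s)\in E'$ if and only if $\ell(x_k)\to s$ for some sequence $x_k\to x$ in $K\setminus\{x\}$. We have $t\in E'$ if and only if $\ell$ takes arbitrarily small positive values.
\end{observation}

Finally, $F_\ell$ is the one-point compactification of $F_\ell\setminus\{t\}$. To define a self-homeomorphism of $F_\ell$, it therefore suffices to define one of $F_\ell\setminus\{t\}$.

%%%%%%%%%%%%
\section{Sets that cannot occur}
%%%%%%%%%%%%

The next lemma is a form of Baire's theorem that a semicontinuous function on a compact metric space has a dense set of points of continuity. We include the usual argument.

\begin{lemma}\label{lem:baire}
Let $\ell$ be a height function and $r>0$. For a dense set of $x\in D_r$,
\begin{equation}\label{eq:good}
(x,s)\notin E'\quad\text{whenever}\quad r<s<\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
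Suppose $(x,s)\in E'$ and $r<s<\ell(x)$. Choose a rational $q\in(s,\ell(x))$ and a sequence $x_k\to x$ with $\ell(x_k)\to s$. Then $x\in D_q$, while $x_k\in D_r\setminus D_q$ for large $k$. So $x$ lies in the boundary of $D_q$ relative to $D_r$. The boundary of a closed set is nowhere dense, and there are countably many $q$. Hence \eqref{eq:good} fails only on a meager subset of the compact space $D_r$, and the Baire Category Theorem applies.
\end{proof}

\begin{theorem}\label{thm:necessary}
Suppose an $X$-EPG smooth fan exists. If $0\notin X$, then $X\sub\{1\}$. If $X$ accumulates at $1$, then $X=I$. Consequently $X$ is of type \textup{(a)}, \textup{(b)}, or \textup{(c)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:model} we may take the fan to be $F_\ell$.

Suppose $0\notin X$. Then $t\notin\overline E$, so there is an $r>0$ smaller than the height of every point of $\overline E$. As $D_r\neq\emptyset$, some $x\in D_r$ satisfies \eqref{eq:good}. Then $B_x\cap E'\sub\{e_x\}$, and so $X\sub\{1\}$.

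Suppose $X$ accumulates at $1$, and let $r\in(0,1]$. On each blade $B_x$ the set $B_x\cap E'$ accumulates at $e_x$, so a point $x\in D_r$ can satisfy \eqref{eq:good} only if $\ell(x)=r$. By the lemma, the endpoints of height $r$ are dense in $D_r\times\{r\}$. Since $r$ was arbitrary, $F_\ell\setminus\{t\}\sub\overline E=E\cup E'$. Thus $X$ contains $(0,1)$, and being closed, it equals $I$.

If neither case applies, then $X$ is a closed set that contains $0$ and does not accumulate at $1$, so it is of type (b) or (c).
\end{proof}

%%%%%%%%%%%%
\section{Constructing the fans}
%%%%%%%%%%%%

We now realize the three types in turn. For type (a), the homeomorphisms come from translations of $K$.

\begin{lemma}\label{lem:sum}
Let $c_1,c_2,\ldots\geq0$ and $\ell(x)=\exp\big(-\sum_n c_nx(n)\big)$, where $\exp(-\infty)=0$. Then $F_\ell$ is an endpoint-homogeneous smooth fan.
\end{lemma}

\begin{proof}
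The function $\ell$ is an infimum of continuous functions, and it is positive on sequences with finitely many $1$'s, so it is a height function. Suppose $\ell(a)>0$. Then $\sum_n c_na(n)<\infty$, so
$$\textstyle\rho(x)=\exp\big(\sum_n c_na(n)(2x(n)-1)\big)$$
is continuous and positive on $K$. Comparing the series term by term gives $\ell(x+a)=\rho(x)\ell(x)$ and $\rho(x+a)=1/\rho(x)$. Hence $(x,s)\mapsto(x+a,\rho(x)s)$ is a continuous involution of $F_\ell\setminus\{t\}$. It sends $e_\zero$ to $e_a$.
\end{proof}

\begin{corollary}\label{cor:a}
For each $X$ of type \textup{(a)}, some endpoint-homogeneous smooth fan is $X$-EPG.
\end{corollary}

\begin{proof}
For $\emptyset$, take a simple triod. For $\{1\}$, take $c_n=0$, which gives the Cantor fan. For $I$, take $c_n=1/n$. Given $s\in(0,1)$, every tail of the harmonic series has a subseries with sum $-\log s$, obtained by choosing terms greedily. So $\ell$ takes the value $s$ arbitrarily close to $\zero$, and $(\zero,s)\in E'$. As $E'$ is closed, $B_\zero\sub E'$.
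\end{proof}

Type (b) is the main case.

\begin{theorem}\label{thm:b}
For each $X$ of type \textup{(b)}, some endpoint-homogeneous smooth fan is $X$-EPG.
\end{theorem}

\begin{proof}
Fix $M$ with $\max X<M<1$, and a sequence $y_n\in(0,M]$ whose set of cluster points is $X$. For instance, take $y_n=\max\{d_n,M/n\}$, where $d_n$ lists each member of a countable dense subset of $X$ infinitely often.

Let $u_n$ be the word $0^{n-1}1$. Every point of $K\setminus\{\zero\}$ can be written uniquely as $u_nx$. Define $\ell$ by recursion on the number of $1$'s:
\begin{equation}\label{eq:rec}
\ell(\zero)=1,\qquad \ell(u_nx)=y_n\,\ell(x)^n.
\end{equation}
Put $\ell(x)=0$ when $x$ has infinitely many $1$'s, so that \eqref{eq:rec} holds for all $x\in K$.

Let $f_n(s)=y_ns^n$. For a word $w=u_{n_1}\cdots u_{n_k}$ with $k\geq0$, let $f_w=f_{n_1}\circ\cdots\circ f_{n_k}$. This map $I\to I$ is continuous and strictly increasing, it fixes $0$, and
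\begin{equation}\label{eq:self}
\ell(wx)=f_w(\ell(x))\qquad\text{for all }x\in K.
\end{equation}
In particular, $\ell$ is positive exactly at the points $w\zero$.

\smallskip
\emph{The function $\ell$ is a height function.}
By \eqref{eq:self} and the inequality $f_n(s)\leq Ms$, on $[w]$ we have $\ell\leq f_w(1)=\ell(w\zero)\leq M^k$. The first bound gives upper semicontinuity at $w\zero$. The second gives it at a point with infinitely many $1$'s, since such a point lies in sets $[w]$ with $k$ arbitrarily large.

\smallskip
\emph{The fan $F_\ell$ is endpoint-homogeneous.}
For any word $v$, let $U_v$ be the clopen subset of $F_\ell\setminus\{t\}$ lying over $[v]$. Consider an endpoint $e_{w\zero}\neq e_\zero$. By \eqref{eq:self}, the map
$$g(x,s)=(wx,f_w(s))$$
takes $U_v$ homeomorphically onto $U_{wv}$. Let $v$ be the word of zeros having the same length as $w$. Then $U_v$ and $U_{wv}$ are disjoint. Use $g$ on $U_v$, use $g^{-1}$ on $U_{wv}$, and use the identity elsewhere. This self-homeomorphism of $F_\ell\setminus\{t\}$ sends $e_\zero$ to $e_{w\zero}$.

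\smallskip
\emph{The fan $F_\ell$ is $X$-EPG.}
Since $\ell\leq M$ away from $\zero$, the recursion gives
\begin{equation}\label{eq:small}
\ell(u_n\zero)=y_n,\qquad \ell(u_nx)\leq M^n\quad\text{for }x\neq\zero.
\end{equation}
A sequence $u_{n_k}x_k$ tends to $\zero$ exactly when $n_k\to\infty$. So by Observation~\ref{obs:limits}, for $s>0$ we have $(\zero,s)\in E'$ exactly when $s$ is a cluster point of the $y_n$, that is, when $s\in X$. Also $t\in E'$, because the positive values $y_n$ cluster at $0$. This verifies Definition~\ref{def:epg} on the blade $B_\zero$, which suffices.
\end{proof}

A set of type (c) is a set of type (b) together with the point $1$, so the following step, from \cite[Theorem 5.3]{BG}, finishes the construction.

\begin{theorem}\label{thm:c}
If some endpoint-homogeneous smooth fan is $X$-EPG, then some endpoint-homogeneous smooth fan is $(X\cup\{1\})$-EPG.
\end{theorem}

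\begin{proof}
Let $F_\ell$ be the given fan, with endpoint set $E$. On the Cantor set $K\times K$, consider the height function $\ell^*(x,z)=\ell(x)$. Then $F_{\ell^*}\setminus\{t\}$ is $(F_\ell\setminus\{t\})\times K$, with endpoint set $E\times K$. Products of homeomorphisms of the two factors act transitively on this set.

Since $K$ has no isolated points, the accumulation points of $E\times K$ other than $t$ form the set $((E\cup E')\setminus\{t\})\times K$. Endpoints accumulate at the top in both fans or in neither, because $\ell$ and $\ell^*$ take the same values. So the accumulation set of each blade changes only by the addition of its endpoint.
\end{proof}

Theorem~\ref{thm:necessary}, Corollary~\ref{cor:a}, and Theorems~\ref{thm:b} and~\ref{thm:c} prove statement (1) of the introduction.

\begin{corollary}[{\cite[Corollary 5.4]{BG}}]\label{cor:main}
For $X\sub I$, these conditions are equivalent:
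\begin{enumerate}
\item some endpoint-homogeneous smooth fan is $X$-EPG;
\item some smooth fan is $X$-EPG;
\item $X$ is of type \textup{(a)}, \textup{(b)}, or \textup{(c)}.
\end{enumerate}
\end{corollary}

Statement (2) follows by coding subsets of $\N$, much as in \cite{BG}.

\begin{corollary}
There are continuum many pairwise non-homeomorphic endpoint-homogeneous smooth fans.
\end{corollary}

\begin{proof}
For $A\sub\N$, the set
$$\textstyle X_A=\{0\}\cup\set{\frac1{2n}}{n\in\N}\cup\bigcup_{n\in A}\big[\frac1{2n+1},\frac1{2n}\big]$$
is of type (b). Its $n$th component from the right is nondegenerate exactly when $n\in A$. Increasing homeomorphisms of $I$ preserve this property, so by Observation~\ref{obs:basic} different sets $A$ give non-homeomorphic fans.
\end{proof}

%%%%%%%%%%%%
\section{$\frac1n$-homogeneity}
%%%%%%%%%%%%

A space is \emph{$\frac1n$-homogeneous} if its homeomorphism group has exactly $n$ orbits. For smooth fans, the case $n=3$ is classified and the case $n=4$ is excluded in \cite{AHJ}. The examples for $n\geq5$ in \cite[Section 6]{BG} require a particular homeomorphism of a blade to be extended to the whole fan. This is done there by permuting clopen pieces and adjusting the map on the longest blade of each. With the recursion \eqref{eq:rec}, the same idea quickly gives a general statement.

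Let $X$ be of type (b), and keep the notation from the proof of Theorem~\ref{thm:b}. Let $G_X$ be the group of increasing homeomorphisms of $I$ that map $X$ onto itself. We use a lemma of von Neumann (see \cite{H}): if sequences $a_n$ and $b_n$ in a compact metric space have the same cluster points, then $d(a_n,b_{\pi(n)})\to0$ for some permutation $\pi$ of $\N$.

\begin{lemma}\label{lem:extend}
For each $\phi\in G_X$, some self-homeomorphism of $F_\ell$ sends $(\zero,s)$ to $(\zero,\phi(s))$ for all $s\in(0,1]$.
\end{lemma}

\begin{proof}
Both $y_n$ and $\phi(y_n)$ have cluster set $X$, so there is a permutation $\pi$ with $y_{\pi(n)}-\phi(y_n)\to0$. Put $m_n=f_n(M)$. Then $0<m_n<y_n$ and $m_n\to0$. Let $\lambda_n$ be the increasing affine map of $[\phi(m_n),\phi(y_n)]$ onto $[m_{\pi(n)},y_{\pi(n)}]$, and define an increasing homeomorphism $\phi_n:[0,y_n]\to[0,y_{\pi(n)}]$ by
$$\phi_n=\begin{cases}
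f_{\pi(n)}\circ f_n^{-1}&\text{on }[0,m_n],\\
\lambda_n\circ\phi&\text{on }[m_n,y_n].
\end{cases}$$
The displacement of an affine map is greatest at an end of its domain, so
$$\sup_{[0,y_n]}|\phi_n-\phi|\leq\max\big\{\phi(m_n),\,m_{\pi(n)},\,|y_{\pi(n)}-\phi(y_n)|\big\}\longrightarrow0.$$
All values of $\ell$ lie in $[0,M]\cup\{1\}$, so $\phi_n(\ell(u_nx))=\ell(u_{\pi(n)}x)$ for all $x$. Therefore
$$(\zero,s)\mapsto(\zero,\phi(s)),\qquad (u_nx,s)\mapsto(u_{\pi(n)}x,\phi_n(s))$$
is a bijection of the compact set $\set{(x,s)\in K\times I}{s\leq\ell(x)}$. It is continuous over each $[u_n]$. It is continuous at the points over $\zero$ by the estimate above and because $\pi(n)\to\infty$. So it is a homeomorphism, and as it maps $K\times\{0\}$ onto itself, it descends to $F_\ell$.
\end{proof}

\begin{theorem}
The orbits of the homeomorphism group of $F_\ell$ are in bijection with the orbits of $G_X$ on $I$. In particular, each $n\geq5$ admits a smooth fan that is both endpoint-homogeneous and $\frac1n$-homogeneous.
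\end{theorem}

\begin{proof}
Identify $B_\zero$ with $I$. Every orbit in $F_\ell$ meets this blade, by endpoint-homogeneity. A homeomorphism that sends some point of $B_\zero\setminus\{t\}$ into $B_\zero$ restricts to a member of $G_X$, and by Lemma~\ref{lem:extend} every member of $G_X$ is such a restriction. This proves the first assertion.

For the second we use the same sets as \cite{BG}. Let $m\geq1$ and $0<a_1<\dots<a_m<1$. For $X=\{0,a_1,\dots,a_m\}$, the group $G_X$ has $2m+3$ orbits: the $m+2$ points of $X\cup\{1\}$ and the $m+1$ intervals between them. Now add to $X$ a strictly increasing sequence $(p_i)_{i\in\Z}$ with infimum $0$ and supremum $a_1$. The orbit $(0,a_1)$ splits into two, namely $\set{p_i}{i\in\Z}$ and the rest, and the other orbits are unchanged. This gives $2m+4$ orbits.
\end{proof}

%%%%%%%%%%%%
\section{An example, and an open problem}
%%%%%%%%%%%%

Brian and Gril Rogina conjectured that, for $X\neq\emptyset$, any two endpoint-homogeneous $X$-EPG smooth fans are homeomorphic \cite[Problem 7.1]{BG}. The two constructions of Section 5 show that this fails.

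\begin{example}
Let $X=\{0\}\cup\set{2^{-k}}{k\in\N}$, and let $F$ be the fan constructed for $X$ in Theorem~\ref{thm:b}. By \eqref{eq:small}, the points of $E'$ over $[u_n]$ have height at most $M^n$. So each $(\zero,2^{-k})$ is isolated in $E'$. By endpoint-homogeneity, every point of $E'\setminus\{t\}$ is isolated in $E'$.

Let $G$ be the fan of Lemma~\ref{lem:sum} with $c_n=\log2$. Its height function is $2^{-k}$ on sequences with exactly $k$ ones, and $0$ on sequences with infinitely many. On $K\setminus\{\zero\}$ its set of values is $X$, and each value is taken arbitrarily close to $\zero$. So $G$ is also an endpoint-homogeneous $X$-EPG smooth fan. In $G$, however, the points
$$\textstyle(u_n\zero,\frac14)=\lim_{m\to\infty}e_{u_nu_m\zero}$$
belong to $E'$ and converge to $(\zero,\frac14)$. Thus $E'$ has a non-isolated point other than the top, and $G$ is not homeomorphic to $F$.
\end{example}

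Uniqueness does hold for some sets, such as $\{1\}$ and $I$ (see \cite[Section 7]{BG}). This leaves the following question.

\begin{problem}
For which $X$ is there, up to homeomorphism, exactly one endpoint-homogeneous $X$-EPG smooth fan?
\end{problem}

\begin{thebibliography}{9}

\bibitem{AO} J. M. Aarts and L. G. Oversteegen, ``The homeomorphism group of the hairy arc,'' \emph{Compositio Math.} \textbf{96} (1995), pp. 283--292.

\bibitem{AHJ} G. Acosta, L. C. Hoehn, and Y. Pacheco Ju\'arez, ``Homogeneity degree of fans,'' \emph{Topology and its Applications} \textbf{231} (2017), pp. 320--328.

\bibitem{BG} W. Brian and R. Gril Rogina, ``Endpoint-homogeneous fans,'' arXiv:2404.05709 (2024).

\bibitem{C} J. J. Charatonik, ``On fans,'' \emph{Dissertationes Math. (Rozprawy Mat.)} \textbf{54} (1967).

\bibitem{DvM} J. J. Dijkstra and J. van Mill, ``Characterizing complete Erd\H{o}s space,'' \emph{Canadian Journal of Mathematics} \textbf{61} (2009), pp. 124--140.

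\bibitem{E} C. Eberhart, ``A note on smooth fans,'' \emph{Colloq. Math.} \textbf{20} (1969), pp. 89--90.

\bibitem{GR} R. Gril Rogina, ``Towards the complete classification of the two lines inverse limit,'' \emph{Journal of Dynamical and Control Systems} \textbf{29} (2023), pp. 1525--1545.

\bibitem{H} P. R. Halmos, ``Permutations of sequences and the Schr\"oder-Bernstein theorem,'' \emph{Proceedings of the American Mathematical Society} \textbf{19} (1968), pp. 509--510.

\bibitem{HGH} R. Hern\'andez-Guti\'errez and L. C. Hoehn, ``Smooth fans that are endpoint rigid,'' \emph{Applied General Topology} \textbf{24} (2023), pp. 407--422; arXiv:2206.12776.

\end{thebibliography}

\end{document}
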